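# Completeness Properties of Sobolev Metrics on Spaces of Submanifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the conclusions of the Hopf–Rinow theorem for spaces of embedded submanifolds of $\mathbb R^d$ of arbitrary dimension $m$ and codimension. A Sobolev metric of any integer order $n>m/2+1$ becomes metrically and geodesically complete on $H^n$-embeddings when one explicit tangent-point term is added. Isotopic embeddings are joined by minimizing geodesics, and the space of submanifolds is a complete geodesic metric space. On immersions the same conclusions hold, without added terms, for the Sobolev metric of order $n\ge m+2$ formed with tangential derivatives. For these metrics, and for Sobolev metrics on closed curves, the path energy satisfies the Palais–Smale condition. Any two points of a connected component are joined by infinitely many geodesics.

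## 1. Introduction

This paper extends the completeness theory of Sobolev metrics from immersed curves to embedded and immersed submanifolds of any dimension. Let $M$ be a closed $m$-dimensional manifold and $f:M\to\mathbb R^d$ an immersion, with induced connection $\nabla$ and volume density $\mathrm{vol}$. The Sobolev metric of order $n$ with constant coefficients is
$$
S_f(h,h)=\sum_{j=0}^n a_j\int_M|\nabla^jh|^2\,\mathrm{vol},\qquad a_0,a_n>0,\quad a_j\ge0 .
$$
It is invariant under reparametrizations. Metrics of this kind are used in shape analysis [3], where one wants them to have three properties:

- (A) the geodesic distance is complete;
- (B) geodesics exist for all time;
- (C) the distance between points of a connected component is realized by a geodesic.

In infinite dimensions (A) implies (B) for strong metrics, but it does not imply (C).

For closed curves and $n\ge2$, (B) was proved by Bruveris, Michor and Mumford [7], and (A)–(C) in every codimension by Bruveris [6]; see also [21]. Manifold-valued curves and fractional orders are treated in [2] and [1]. Mumford conjectured that Sobolev metrics of sufficiently high order are geodesically complete in higher dimensions as well. Bauer, Maor and Wirth [4] established (A)–(C) for immersed surfaces, $m=2$, using mean curvature weights.

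Most shapes that occur in applications are embedded, and none of these metrics is complete on embeddings. They are integrals of local expressions, so two sheets can cross at finite cost. For embedded curves, Döhrer, Reiter and Schumacher [9] constructed a complete metric of order $s\in(3/2,2)$ from the tangent-point energy. The higher-dimensional problem is left open in both [9] and [4]. The self-avoiding surface metric of [24] has been analyzed only for discrete surfaces.

Two other constructions give complete metrics of a different nature. One measures deformations of the whole ambient space [8], so the metric on embeddings is defined implicitly by a minimization. The other is an abstract conformal change [18], which need not respect reparametrizations.

### 1.1. Contributions

Write $\delta h=h(y)-h(x)$, and let $\Pi^\perp_x$ be the projection onto the normal space of $f$ at $x$. We add to $S$ the term
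$$
R_f(h,h)=\iint_{M\times M}\left(\frac{|\Pi_x^\perp\delta f|}{|\delta f|^{1+\alpha}}\right)^{2q}\frac{|\delta h|^2}{|\delta f|^{2m+2}}\,\mathrm{vol}(x)\,\mathrm{vol}(y).
$$
Here $\alpha>0$ and $q\in\mathbb N$ satisfy $\alpha+\frac m{2q}<\frac12$, for example $\alpha=\frac14$ and $q=2m+1$. The idea of weighting difference quotients of $h$ by a tangent-point density is taken from [9].

Our main result is that $S+R$ has properties (A)–(C) on $H^n$-embeddings, for all $m<d$ and every integer $n>m/2+1$ (Thms. 4.1 and 5.2). These are all the integer orders for which $H^n\subset C^1$. The result passes to unparametrized submanifolds (Thm. 7.1).

The central estimate is
$$
\|\nabla h\|_{L^\infty}^2\le C\,\big(S_f(h,h)+R_f(h,h)\big),
$$
with one constant for all embeddings (Prop. 3.1). Its proof does not use the Michael–Simon inequality, on which [4] is based. The passage from such a bound to completeness follows the scheme of [7, 6, 4].

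We also prove (A)–(C) on immersions, in every dimension and codimension, for the unweighted Sobolev metric of order $n\ge m+2$ formed with the tangential derivatives of surface calculus [10]. This proves Mumford's conjecture for that family of metrics. The family differs from $S$, and we do not decide the conjecture for $S$ itself.

Section 6 goes beyond (A)–(C). We show that the path energy satisfies the Palais–Smale condition and that geodesics have finite index. We then prove the analogue of Serre's theorem [25]: two points of a component are joined by geodesics of arbitrarily large length. To our knowledge this is new even for the metrics on curves studied in [6]. Related questions for diffeomorphism groups are studied in [20, 5].

## 2. Background Material and Notation

### 2.1. Spaces and Metrics

Throughout, $M$ is a closed, not necessarily connected manifold of dimension $m\ge1$, $d>m$, and $n>m/2+1$ is an integer. We denote by $\mathcal E^n\subset\mathcal I^n\subset H^n(M,\mathbb R^d)$ the open sets of embeddings and immersions. The group $\mathcal D^n$ of $H^n$-diffeomorphisms acts continuously on both [13].

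Fix a smooth embedding of $M$ into some Euclidean space. It provides a background metric $g_0$, a connection $\partial$, and the chordal distance $d_0$. Choose $\beta$ with
$$
\alpha+\tfrac m{2q}<\beta<\tfrac12 .
$$
We write $\|\cdot\|_n$ and $\|\cdot\|_-$ for the background norms of $H^n$ and $C^{1,\beta}$. Since $n\ge m/2+3/2$, the inclusion $H^n\subset C^{1,\beta}$ is compact.

An immersion $f$ induces a metric $g$, a second fundamental form $\mathrm{II}$, and tangent projections $\Pi_x$. The *tangential derivative* of a vector-valued function $T$ is
$$
\underline DT(x)v=dT_x\big(df_x^{-1}\Pi_xv\big),\qquad v\in\mathbb R^d .
$$
It is again a vector-valued function, so $\underline D$ can be iterated. The first argument of $\underline D^jT$ corresponds to the last derivative taken.

The pair $(\mathcal M,G)$ will denote any of the following:

- **(E)** $\mathcal M=\mathcal E^n$ and $G=S+R$.
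- **(T)** $\mathcal M=\mathcal I^n$ and $G_f(h,h)=\sum_{j=0}^n\int_M|\underline D^jh|^2\,\mathrm{vol}$, with $n\ge m+2$.
- **(S)** $M=S^1$, $\mathcal M=\mathcal I^n$ and $G=S$.

Case (S) is the setting of [6] and is included for Sect. 6.

We call $\mathcal K\subset\mathcal M$ *controlled* if it is bounded in $H^n$ and its $C^1$-closure lies in $\mathcal M$. Equivalently, $\mathcal K$ is contained in a weakly compact subset of $\mathcal M$.

### 2.2. Interpolation Inequalities

The Gagliardo–Nirenberg inequalities [22] and Hölder's inequality give, in background norms,
$$
\|\partial^{i_1}v_1\cdots\partial^{i_\nu}v_\nu\|_{L^2}\le C\prod_{k=1}^\nu\|v_k\|_{L^\infty}^{1-\frac{i_k}{n-1}}\|v_k\|_{H^{n-1}}^{\frac{i_k}{n-1}},\qquad \sum_k i_k\le n-1. \tag{1}
$$

Set $p=2(n-1)$, so that $p>m$ and $p\ge2$. Hamilton's inequalities [12, Cors. 12.6 and 12.7] give, on any closed Riemannian manifold,
$$
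\|\nabla^2h\|_{L^p}\le C\|\nabla h\|_{L^\infty}^{1-2/p}\|\nabla^nh\|_{L^2}^{2/p},\qquad
\|\nabla h\|_{L^2}\le C\big(\|h\|_{L^2}+\|\nabla^nh\|_{L^2}\big). \tag{2}
$$
The constants in (2) do not depend on the Riemannian metric.

### 2.3. Local Graphs

Let $d_g$ be the distance of $g$ and $B_g(x,r)$ its open balls. The following fact is standard, cf. [16].

**Lemma 2.1.** *Suppose that $|\Pi_y-\Pi_x|\le\frac1{10}$ on $B_g(x,r)$, in operator norm. Then there is a set $V$, with $B_g(x,r/2)\subset V\subset B_g(x,r)$, which $\Pi_x(f-f(x))$ maps diffeomorphically onto the disc of radius $r/2$ in the tangent plane. This map and its inverse are $2$-Lipschitz.*

*Proof.* On $B_g(x,r)$ the differential of the map has singular values in $[\frac9{10},1]$. Hence all radii of the disc lift to curves in $B_g(x,r)$ starting at $x$. This defines a $2$-Lipschitz inverse, whose image we call $V$. A curve from $x$ of length less than $r/2$ projects into the disc, so it lies in $V$ by uniqueness of lifts. ∎

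### 2.4. Smoothness of the Metrics

We write $D_{f,w}$ and $D^2_{f,w}$ for the first and second variation at $f$ in the direction $w$.

**Lemma 2.2.** *There are a Hilbert space $\mathcal H$ and a smooth map $L:\mathcal M\to L(H^n,\mathcal H)$ with $G_f(h,h)=\|L_fh\|^2$ and the following properties.*

1. *For $f$ in a controlled set, $L_f$ and its derivative are bounded. If also $\|w\|_n$ is bounded, then, with $\theta=\frac1{n-1}$,*
$$
\|(D_{f,w}L)h\|\le C\big(\|w\|_-^\theta\|h\|_n+\|h\|_-\big),\qquad \|(D^2_{f,w}L)h\|\le C\|w\|_-^\theta\|h\|_n .
$$
2. *Let $y\in\mathcal H$. If $w^j\rightharpoonup0$ in $H^n$, then $(D_{f,w^j}L)^*y\to0$ in norm. If $f^j\rightharpoonup f\in\mathcal M$, then $L_{f^j}^*y\to L_f^*y$ in norm.*
3. *If $C_0^{-1}g_0\le g\le C_0g_0$, then, with a constant depending on $f$ only through $C_0$,*
$$
\|h\|_n\le C\Big(\sqrt{G_f(h,h)}+(1+\|f\|_n)\|h\|_{C^1}\Big).
$$

*In particular $G$ is a smooth, strong, $\mathcal D^n$-invariant Riemannian metric.*

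*Proof.* We construct one component of $L$ for each summand of $G$.

*Local terms.* Put $U=\partial f$ and $u=(h,\partial h)$. By induction, $\nabla^jh$ and $\underline D^jh$ are, for $j\le n$, finite sums of terms
$$
\Theta(U)\,\partial^{i_1}U\cdots\partial^{i_\nu}U\,\partial^iu,\qquad i_1+\dots+i_\nu+i\le n-1, \tag{3}
$$
where $\Theta$ is smooth on the bundle of injective maps $TM\to\mathbb R^d$. Converting $L^2(g)$-norms to background $L^2$-norms only changes $\Theta$. The map $f\mapsto\Theta(U)\in C^0$ is smooth, and by (1) the other factors form a bounded multilinear map into $L^2$. This gives smoothness and boundedness.

A variation of (3) in the direction $w$ inserts a factor $\partial^k(\partial w)$, and the total order remains at most $n-1$. If $k<n-1$, then (1) bounds the term by $C\|w\|_{C^1}^\theta\|h\|_n$. If $k=n-1$, then $i=0$ and the bound is $C\|h\|_{C^1}$. A second variation contains two such factors, and at least one has $k<n-1$. This proves part 1 for the local terms.

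*The term $R$.* Let $\mathcal X$ denote the bounded continuous functions on $M\times M$ minus the diagonal, with values in the relevant vector space. Let $v(x,y)\in T_xM$ be the tangential part of the background chord from $x$ to $y$. The linear maps
$$
f\mapsto\frac{\delta f}{d_0},\qquad f\mapsto\frac{\delta f-df_x\,v(x,y)}{d_0^{1+\beta}}
$$
are bounded from $C^{1,\beta}$ to $\mathcal X$. Moreover $\Pi^\perp_xdf_x=0$, and $|\delta f|/d_0$ is bounded below for an embedding. With $J=\mathrm{vol}/\mathrm{vol}_{g_0}$ it follows that
$$
W_f=\left(\frac{\Pi_x^\perp\delta f}{d_0^{1+\beta}}\right)^{\otimes q}\left|\frac{\delta f}{d_0}\right|^{-q(1+\alpha)-m-1}\sqrt{J(x)J(y)}\ \in\mathcal X
$$
depends smoothly on the $C^{1,\beta}$-embedding $f$. Now $R_f(h,h)$ is the squared background $L^2$-norm of
$$
d_0^{\,q(\beta-\alpha)-m}\;W_f\otimes\frac{\delta h}{d_0}.
$$
The first factor is square integrable because $2q(\beta-\alpha)>m$. Thus this component of $L$ is smooth even in the $C^{1,\beta}$-topology. Controlled sets are relatively compact in that topology, so part 1 follows.

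*Part 2.* Let $h^j\rightharpoonup h$ in $H^n$. By part 1, $(D_{f,w^j}L)(h^j-h)\to0$. Also $(D_{f,w^j}L)h\rightharpoonup0$, since this expression is bounded and linear in $w^j$. Hence $\langle y,(D_{f,w^j}L)h^j\rangle\to0$, which proves the first claim.

For the second claim put $w^j=f^j-f$. For large $j$ the segments from $f$ to $f^j$ lie in a controlled set. Taylor's formula and part 1 show that $L_{f^j}-L_f-D_{f,w^j}L\to0$ in operator norm.

*Part 3.* Both $\nabla^nh$ and $\underline D^nh(\partial f,\dots,\partial f)$ equal $\partial^nh$ plus terms (3) with $i\le n-2$. By (1) such a term is bounded by
$$
C\big((1+\|f\|_n)\|h\|_{C^1}\big)^{1-\tau}\|h\|_n^\tau,\qquad \tau=\tfrac i{n-1}<1 .
$$
Young's inequality gives the claim.

Finally, part 3 and the inequality $\|h\|_{C^1}\le\varepsilon\|h\|_n+C_\varepsilon\|h\|_{L^2}$ show that $G$ is strong. Invariance is clear for smooth data and extends by continuity. ∎

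## 3. Estimates for the Geodesic Distance

In this section we show that metric balls are controlled. The main task is to bound $\nabla h$ uniformly.

For embeddings we find a region in which $|\nabla h|$ is nearly maximal and the submanifold is a graph, but not a flat one. Such a region contributes a definite amount to $R$. Relations between tangent-point energies and the size of graph patches go back to Strzelecki and von der Mosel [27]. Combining a first order $L^\infty$-estimate with interpolation is familiar from [15, 4].

**Proposition 3.1.** *In case (E) there is a constant $C=C(m,d,n,\alpha,q,a_0,a_n)$ such that*
$$
\|\nabla h\|_{L^\infty}\le C\sqrt{G_f(h,h)}
$$
*for all $f\in\mathcal E^n$ and all $h\in H^n$.*

*Proof.* By density we may assume that $f$ and $h$ are smooth. All norms in this proof are those of $g$. Put
$$
\Lambda=\|\nabla h\|_{L^\infty},\qquad K=\|\nabla^2h\|_{L^p},\qquad\gamma=1-m/p>0 .
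$$
We will prove
$$
\Lambda\le C\Big(K+\|\nabla h\|_{L^2}+\sqrt{R_f(h,h)}\Big). \tag{4}
$$
The proposition then follows from (2) and Young's inequality. If $K=0$, then $h$ is locally constant, so we assume $K>0$.

*Step 1: choice of a point.* Let $\rho(x)$ be the largest $r\in(0,1]$ such that
$$
|\Pi_y-\Pi_z|\le\tfrac1{10}\big(d_g(y,z)/r\big)^\alpha\qquad\text{for all }y,z\in B_g(x,r). \tag{5}
$$
The function $\rho$ is positive and $1$-Lipschitz. Morrey's inequality for the scalar function $|\nabla h|$, in the chart of Lem. 2.1, gives
$$
\big||\nabla h|(x)-|\nabla h|(y)\big|\le CK\,d_g(x,y)^\gamma\qquad\text{if }d_g(x,y)<\rho(x)/2 .
$$
Consider a curve of length at most $10r$ contained in $\{\rho\ge r/2\}$. Cutting it into 50 pieces shows that $|\nabla h|$ varies along it by at most $C_0Kr^\gamma$.

Let $C_1=2C_0/(1-2^{-\gamma})$. Choose $x$ to maximize $|\nabla h|-C_1K\rho^\gamma$, and set $\rho_0=\rho(x)$. We claim that
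$$
\rho>\rho_0/2\quad\text{on }B_g(x,10\rho_0).
$$
Otherwise let $y$ be a nearest point to $x$ with $\rho(y)=\rho_0/2$. Passing from $x$ to $y$ decreases $|\nabla h|$ by at most $C_0K\rho_0^\gamma$ and decreases $C_1K\rho^\gamma$ by $2C_0K\rho_0^\gamma$. This contradicts maximality.

Since $|\nabla h|(x)\ge\Lambda-C_1K$, we obtain $|\nabla h|\ge\Lambda-(C_0+C_1)K$ on this ball. If $\Lambda\le2(C_0+C_1)K$, then (4) holds. So we may assume
$$
|\nabla h|\ge\Lambda/2\quad\text{on }B_g(x,10\rho_0). \tag{6}
$$
If $\rho_0\ge\frac12$, the volume of the ball is bounded below by Lem. 2.1, and $\Lambda\le C\|\nabla h\|_{L^2}$. So we may also assume $\rho_0<\frac12$.

*Step 2: a lower bound for the kernel of $R$.* Condition (5) fails at $x$ for the radius $2\rho_0$. Join a violating pair by a shortest geodesic and divide it into 100 equal pieces. One piece has endpoints $y,z\in B_g(x,4\rho_0)$ with
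$$
0<r:=d_g(y,z)<\rho_0/25,\qquad|\Pi_y-\Pi_z|\ge c\eta,\qquad\eta:=(r/\rho_0)^\alpha .
$$

We have $\rho(y)>\rho_0/2$. Hence a neighborhood of $y$ is the graph of a function $u$ over the disc of radius $6r$ in the tangent plane at $y$, with
$$
u(0)=0,\qquad Du(0)=0,\qquad[Du]_{C^\alpha}\le C\eta r^{-\alpha}.
$$
At the point $\zeta$ corresponding to $z$ there is a unit vector $e$ with $|Du(\zeta)e|\ge c\eta$. For a small constant $c'$, the Hölder bound gives
$$
|u(\zeta+c're)-u(\zeta)|\ge\tfrac12cc'\eta r .
$$
Therefore $|u(\zeta')|\ge c_1\eta r$ at some point $\zeta'$ with $|\zeta'|\le2r$.

Let $B$ and $B'$ be the discs of radius $t=c_2r$ about $0$ and $\zeta'$. If the constant $c_2$ is small enough, then for $\xi\in B$ and $\xi'\in B'$,
$$
|u(\xi')-u(\xi)-Du(\xi)(\xi'-\xi)|\ge(c_1-Cc_2^\alpha)\,\eta r\ge\tfrac12c_1\eta r .
$$
The vector on the left is normal to the tangent plane at $y$. It differs from $\delta f$ by a tangent vector at $\xi$. Hence $|\Pi^\perp_\xi\delta f|\ge c\eta r$, while $|\delta f|\le Cr$. The kernel of $R$ is thus at least $c\rho_0^{-2q\alpha}r^{-2m-2}$ on $B\times B'$. Since $\rho_0\le1$,
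$$
t^{-2m-2}\int_{B'}\int_B|h(\xi')-h(\xi)|^2\le C\,R_f(h,h). \tag{7}
$$

*Step 3: conclusion.* Choose a cutoff $\chi$ supported in $B$, equal to $1$ on the concentric disc of half the radius, with $|\nabla\chi|\le C/t$. For $a\in\mathbb R^d$, testing $\Delta h$ with $\chi^2(h-a)$ gives
$$
\int\chi^2|\nabla h|^2\le Ct^{-2}\int_B|h-a|^2+Ct^2\int_B|\nabla^2h|^2 .
$$
By (6) the left side is at least $c\Lambda^2t^m$. By Hölder's inequality the last term is at most $Ct^{m+2\gamma}K^2$. Take $a=h(\xi')$, average over $\xi'\in B'$, and use (7). This yields $\Lambda^2\le C(R_f(h,h)+K^2)$ and proves (4). ∎

No such global inequality holds in case (T). On the torus $S^1_\varepsilon\times S^1\subset\mathbb R^4$, a fixed function $h$ of the second factor has $G(h,h)=O(\varepsilon)$. Instead we estimate the largest principal curvature directly. Its variation involves only components of $\underline Dh$ and $\underline D^2h$ that reappear in higher tangential derivatives, multiplied by powers of that curvature.

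**Proposition 3.2.** *In case (T), $\|\mathrm{II}\|_{L^\infty}$ is bounded on every metric ball. On every metric ball there is a constant $C$ with $\|\nabla h\|_{L^\infty}\le C\sqrt{G_f(h,h)}$.*

*Proof.* Put $j=\lceil m/2\rceil$ and $l=\lfloor m/2\rfloor+1$. Then $j+1+l=m+2\le n$, so $H^n\subset C^{j+1}$. Define
$$
\kappa=\kappa(f)=\max_{0\ne X\in TM}\frac{|\mathrm{II}(X,X)|}{g(X,X)}>0 .
$$

Lemma 2.1 applies at every point with $r=c/(1+\kappa)$. In such a chart, rescaled to unit size, we have $W^{1,s}\subset L^{s'}$ for $\frac1s-\frac1{s'}=\frac1{2l}<\frac1m$. We apply this embedding successively to $T,\underline DT,\dots,\underline D^{l-1}T$, where $T$ is any vector-valued function, and use $|\nabla T|=|\underline DT|$. The result is
$$
\|T\|_{L^\infty}\le C(1+\kappa)^{m/2}\sum_{i=0}^l\|\underline D^iT\|_{L^2(g)} . \tag{8}
$$

Let $\nu$ be a normal vector, $A_\nu$ its shape operator and $v$ a tangent vector. Extend $\nu$ to a normal field and differentiate the identity $\underline DT(\nu)=0$ along $v$. This gives
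$$
\underline D^2T(v,\nu)=\underline DT(A_\nu v). \tag{9}
$$
On two tangent vectors $\underline D^2T$ agrees with $\nabla^2T$.

Let the unit vector $e$ realize $\kappa$, and put $\nu=\mathrm{II}(e,e)/\kappa$. Then $e$ maximizes $\langle A_\nu X,X\rangle$ among unit vectors, so $A_\nu e=\kappa e$. Repeated use of (9) gives
$$
\underline D^{j+1}h(e,\nu,\dots,\nu)=\kappa^j\,\underline Dh(e),\qquad
\underline D^{j+1}h(e,\nu,\dots,\nu,e)=\kappa^{j-1}\,\nabla^2h(e,e). \tag{10}
$$

Along a path with velocity $h$, the function $\kappa$ is absolutely continuous. At almost every time its derivative can be computed at a maximizing vector:
$$
\partial_t\kappa=\langle\nabla^2h(e,e),\nu\rangle-2\kappa\,\langle\underline Dh(e),e\rangle .
$$
By (10), (8) and $j\ge m/2$,
$$
|\partial_t\kappa^j|\le3j\,\|\underline D^{j+1}h\|_{L^\infty}\le C(1+\kappa^j)\sqrt{G_f(h,h)} .
$$
Thus $\log(1+\kappa^j)$ is Lipschitz for the geodesic distance. The second claim follows from (8) with $T=\underline Dh$. ∎

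**Proposition 3.3.** *Every metric ball $B(f_0,r)$ of $(\mathcal M,G)$ is controlled. On it there is a constant $C$ such that*
$$
C^{-1}\|h\|_n\le\sqrt{G_f(h,h)}\le C\|h\|_n .
$$

*Proof.* Constants may depend on the ball. We have $\|\nabla h\|_{L^\infty}\le C\sqrt{G_f(h,h)}$ on the ball by Props. 3.1 and 3.2, and in case (S) by [6, Sect. 3]. Let $f(t)$ be any path from $f_0$ of length less than $r$.

*The induced metric.* For $0\ne X\in TM$,
$$
|\partial_t\log g(X,X)|\le2\|\nabla\dot f\|_{L^\infty}.
$$
So $g$ is uniformly equivalent to $g_0$ on the ball. It follows that $\|h\|_{C^1}\le C\sqrt{G_f(h,h)}$ there.

*Higher derivatives.* Lemma 2.2(3) now gives
$$
\|h\|_n\le C(1+\|f\|_n)\sqrt{G_f(h,h)} .
$$
Taking $h=\dot f$ and applying Gronwall's inequality, we find that $\|f\|_n$ is bounded on the ball. This proves the lower bound for $G$. In cases (T) and (S) it also shows that the ball is controlled.

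*Self-avoidance in case (E).* The ball is bounded in $C^{1,\beta}$ and consists of uniform immersions. So there are small constants $c_0,r_0\in(0,1)$ with $|\delta f|\ge c_0d_0$ whenever $d_0\le r_0$. Set
$$
\sigma=\sigma(f)=\min\{|f(y)-f(x)|:d_0(x,y)\ge r_0\}>0 .
$$

Suppose $\sigma<c_0r_0$, and let $(x,y)$ be a minimizing pair. Then $d_0(x,y)>r_0$, so $\delta f$ is normal to $f$ at $x$. Let $x',y'$ be within background distance $c\sigma$ of $x,y$, with $c$ small. The $C^{1,\beta}$-bound gives
$$
|\Pi^\perp_{x'}(f(y')-f(x'))|\ge\sigma/2,\qquad|f(y')-f(x')|\le2\sigma .
$$
These pairs have measure at least $c'\sigma^{2m}$, and the kernel of $R$ is at least $c'\sigma^{-2m-2}$ on them. Hence one of them satisfies $|h(y')-h(x')|\le C\sigma\sqrt{R_f(h,h)}$. Together with the $C^1$-bound for $h$, this gives
$$
|h(y)-h(x)|\le C\sigma\sqrt{G_f(h,h)} .
$$

Along the path we therefore have $|\partial_t\log\sigma|\le C\sqrt{G_f(\dot f,\dot f)}$ at almost every time with $\sigma<c_0r_0$. So $\sigma$ is bounded below on the ball, and $|\delta f|\ge c''d_0$ on all of $M\times M$. This inequality passes to $C^1$-limits, so the ball is controlled.

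In all cases the upper bound for $G$ follows from Lem. 2.2(1). ∎

## 4. Metric and Geodesic Completeness

**Theorem 4.1.** *Let $(\mathcal M,G)$ be as in Sect. 2.1. Then:*

1. *$(\mathcal M,\operatorname{dist})$ is a complete metric space.*
2. *$(\mathcal M,G)$ is geodesically complete.*
3. *For every integer $l>n$, and for $l=\infty$, geodesics with initial data in $H^l$ exist in $H^l$ for all time.*

*In particular, in case (E) geodesics through smooth embeddings with smooth initial velocity remain smooth and embedded.*

*Proof.* Two points of $B(f_0,r)$ are joined by almost minimizing paths inside $B(f_0,3r)$. By Prop. 3.3,
$$
\|f_1-f_2\|_n\le C\operatorname{dist}(f_1,f_2)\qquad\text{on }B(f_0,r).
$$
A Cauchy sequence therefore converges in $H^n$. Its limit lies in $\mathcal M$, because balls are controlled. The distance of a strong metric induces the manifold topology [17, VII, Prop. 6.1], and part 1 follows.

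Metric completeness of a smooth strong metric implies geodesic completeness [17, VIII, Prop. 6.5]. This proves part 2.

Part 3 is the argument of Ebin and Marsden [11]. The geodesic flow $\Phi_t$ is smooth on $T\mathcal M$ and satisfies $\Phi_t(z\circ\varphi)=\Phi_t(z)\circ\varphi$. Let $z\in H^{n+1}$. Differentiating along the flow of a smooth vector field $X$ gives
$$
X\big(\Phi_t(z)\big)=T_z\Phi_t\,(Xz)\in H^n .
$$
Thus $(t,z)\mapsto\Phi_t(z)$ is smooth in $H^{n+1}$. Now iterate. ∎

The identities (10) have no counterpart for covariant derivatives, and our method leaves the following undecided.

**Open Question.** Is $S$ itself complete on $\mathcal I^n$ for all $m$ and $d$ when $n$ is large? Can the condition $n\ge m+2$ in case (T) be weakened to $n>m/2+1$?

## 5. Existence of Minimizing Geodesics

Let $I=[0,1]$. We abbreviate $H^1_tH^n=H^1(I,H^n)$, and similarly for other spaces. The energy of a path in $\mathcal M$ is
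$$
E(f)=\int_0^1G_f(\dot f,\dot f)\,dt=\|L_f\dot f\|^2_{L^2_t\mathcal H}.
$$

**Lemma 5.1.** *Let $f^j\in H^1(I,\mathcal M)$ start at $f_0$ and have bounded energy. Then there is a path $f\in H^1(I,\mathcal M)$ such that, along a subsequence,*
$$
f^j\rightharpoonup f\ \text{ in }H^1_tH^n,\qquad f^j\to f\ \text{ in }C_tC^{1,\beta},\qquad L_{f^j}\dot f^j\rightharpoonup L_f\dot f\ \text{ in }L^2_t\mathcal H .
$$
*In particular $E(f)\le\liminf E(f^j)$ along this subsequence.*

*Proof.* All paths lie in one metric ball. By Prop. 3.3 they are bounded in $H^1_tH^n$ and take values in a controlled set. Weak compactness and the Arzelà–Ascoli theorem give the first two convergences, with $f(t)\in\mathcal M$ for all $t$.

Let $y\in L^2_t\mathcal H$. By Lem. 2.2(2) and dominated convergence, $L_{f^j}^*y\to L_f^*y$ in $L^2_tH^n$. Pairing with $\dot f^j\rightharpoonup\dot f$ gives the third convergence. ∎

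For $f_0,f_1$ in the same component of $\mathcal M$, put
$$
\Omega=\{f\in H^1(I,\mathcal M):f(0)=f_0,\ f(1)=f_1\}.
$$
This is an open subset of an affine space modelled on $H^1_0(I,H^n)$. The energy is smooth on $\Omega$, and its critical points are the geodesics [14, Lem. 2.4.3].

**Theorem 5.2.** *Every homotopy class of paths from $f_0$ to $f_1$ contains a shortest path, which is a geodesic. There is also a geodesic of length $\operatorname{dist}(f_0,f_1)$.*

*Proof.* Apply Lem. 5.1 to a minimizing sequence for $E$, either in the given class or in all of $\Omega$. For large $j$ the straight homotopy from $f^j$ to $f$ stays in $\mathcal M$, since immersions and embeddings are $C^1$-open. So $f$ lies in the same class and minimizes $E$. A minimizer of the energy is a geodesic and minimizes length. ∎

## 6. The Palais–Smale Condition

Closed balls in $\mathcal M$ are not compact, so the compactness needed for Morse theory does not follow from completeness. It comes from the estimates of Lem. 2.2(1).

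**Theorem 6.1.** *If $f^j\in\Omega$ has bounded energy and $\|dE(f^j)\|\to0$, then a subsequence converges in $\Omega$. At each geodesic the Hessian of $E$ is the sum of a coercive form and a compact form. In particular its index and nullity are finite.*

*Proof.* Pass to a subsequence as in Lem. 5.1 and put
$$
w^j=f^j-f,\qquad Y^j=L_{f^j}\dot f^j-L_f\dot f\rightharpoonup0 .
$$

*Step 1: $\dot w^j\to0$ in $L^2_tC^{1,\beta}$.* Let $\mathbf G_f=L_f^*L_f$, an operator on $H^n$. For $\xi\in H^1_0(I,H^n)$,
$$
dE(f^j)\xi=\int_0^1 2\langle\mathbf G_{f^j}\dot f^j,\dot\xi\rangle_n+\langle b^j,\xi\rangle_n\,dt,\qquad\|b^j\|_n\le C\|\dot f^j\|_n^2 .
$$
By the Riesz theorem also $dE(f^j)\xi=\int_0^1\langle e^j,\dot\xi\rangle_n\,dt$, with $e^j\to0$ in $L^2_tH^n$. Therefore $P^j=2\mathbf G_{f^j}\dot f^j-e^j$ has weak derivative $b^j$, and it is bounded in $W^{1,1}_tH^n$.

By Prop. 3.3 the operators $\mathbf G_{f^j}^{-1}$ are uniformly bounded, and their time derivatives are bounded by $C\|\dot f^j\|_n$. In the decomposition
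$$
2\dot f^j=\mathbf G_{f^j}^{-1}P^j+\mathbf G_{f^j}^{-1}e^j,
$$
the first term is thus bounded in $W^{1,1}_tH^n$, and the second tends to zero in $L^2_tH^n$. The embedding $W^{1,1}_tH^n\subset L^2_tC^{1,\beta}$ is compact [26, Cor. 4]. This proves the claim.

*Step 2: $Y^j\to0$ in $L^2_t\mathcal H$.* Direct computation gives
$$
\tfrac12\,dE(f^j)w^j=\langle L_f\dot f+Y^j,\;Y^j+Z^j\rangle_{L^2_t\mathcal H}, \tag{11}
$$
where
$$
Z^j=(D_{f^j,w^j}L)\dot w^j+\big(D_{f^j,w^j}L-L_{f^j}+L_f\big)\dot f .
$$
By Lem. 2.2(1) and Taylor's formula,
$$
\|Z^j\|\le C\|w^j\|_-^\theta\big(\|\dot w^j\|_n+\|\dot f\|_n\big)+C\|\dot w^j\|_- .
$$
Since $\|w^j\|_-\to0$ uniformly in $t$, Step 1 gives $Z^j\to0$ in $L^2_t\mathcal H$. The left side of (11) tends to zero and $Y^j\rightharpoonup0$. Hence $\|Y^j\|\to0$.

*Step 3: $w^j\to0$ in $H^1_tH^n$.* We have $L_{f^j}\dot w^j=Y^j-(L_{f^j}-L_f)\dot f$. By Prop. 3.3,
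$$
\|\dot w^j\|_n\le C\big(\|Y^j\|+\|\dot f\|_n\|w^j\|_n\big).
$$
As $w^j(0)=0$, Gronwall's inequality gives $\|w^j\|_{H^1_tH^n}\le C\|Y^j\|_{L^2_t\mathcal H}\to0$.

*The Hessian.* We have
$$
\tfrac12d^2E(f)(w,w)=\big\|L_f\dot w+(D_{f,w}L)\dot f\big\|^2+\big\langle L_f\dot f,\;2(D_{f,w}L)\dot w+(D^2_{f,w}L)\dot f\big\rangle .
$$
The first term is coercive, by the Gronwall argument of Step 3. The second tends to zero along weakly null sequences, by Lem. 2.2(1), (2) and dominated convergence. It is therefore compact. ∎

Serre's argument for closed manifolds relies on finite dimensionality. Here the rotations of $\mathbb R^d$ supply the necessary topology.

**Theorem 6.2.** *Any two points in the same component of $\mathcal M$ are joined by a sequence of geodesics whose lengths tend to infinity.*

*Proof.* By Lem. 5.1 the sublevel sets of $E$ are closed in $H^1_tH^n$. Hence $\Omega$ is complete for the metric $\langle\cdot,\cdot\rangle_{H^1_tH^n}+dE\otimes dE$. This metric has the same Palais–Smale sequences as the flat one.

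We use the following consequence of Lusternik–Schnirelmann theory [23]. If a smooth function on a complete Hilbert manifold is bounded below, satisfies the Palais–Smale condition and has a bounded set of critical values, then the manifold has finite category. It therefore suffices to show that $\Omega$ has infinitely many components or infinite cup length.

The space $\Omega$ is homotopy equivalent to the based loop space of the component $\mathcal M_0$ containing $f_0$. Fix $0\ne X\in TM$. The composition
$$
SO(d)\to\mathcal M_0\to S^{d-1},\qquad O\mapsto Of_0,\qquad f\mapsto\frac{df(X)}{|df(X)|},
$$
is the standard fibration. If $d=2$, it follows that $\pi_1(\mathcal M_0)$ is infinite, and we are done.

Let $d\ge3$. Put $k=d-1$ if $d$ is even and $k=2d-3$ if $d$ is odd. Then $k\ge3$ is odd and $\pi_k(S^{d-1})\otimes\mathbb Q\ne0$. The even rational homotopy groups of the fibre $SO(d-1)$ vanish, so the fibration is surjective on $\pi_k\otimes\mathbb Q$. Hence some map $S^k\to\mathcal M_0$ has infinite order in $\pi_k(\mathcal M_0)$.

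The rational Hurewicz map of a connected loop space is injective [19, Appendix]. So the component of contractible loops carries a rational cohomology class of degree $k-1$ whose pullback to the loop space of $S^k$ is nonzero. The rational cohomology of that loop space is a polynomial ring on a generator of degree $k-1$. All powers of our class are therefore nonzero. ∎

As in Serre's theorem, we do not claim that these geodesics have distinct images.

## 7. Shape Space

Let $\mathcal B=\mathcal M/\mathcal D^n$, with projection $\pi$, and define
$$
\operatorname{dist}_{\mathcal B}(\pi(f_0),\pi(f_1))=\inf_{\varphi\in\mathcal D^n}\operatorname{dist}(f_0,f_1\circ\varphi).
$$
In case (E), $\mathcal B$ is the space of $H^n$-submanifolds of $\mathbb R^d$ diffeomorphic to $M$. Distances between different components are infinite.

**Theorem 7.1.** *$(\mathcal B,\operatorname{dist}_{\mathcal B})$ is a complete metric space. For two shapes in the same component the infimum over $\varphi$ is attained, and the shapes are joined by a minimizing geodesic in the sense of metric spaces.*

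*Proof.* *Optimal reparametrizations.* Choose paths $f^j$ from $f_0$ to $f_1\circ\varphi_j$ whose energies tend to the squared infimum. Let $f$ be a limit as in Lem. 5.1.

By Prop. 3.3 the metrics induced by $f_1\circ\varphi_j$ are uniformly equivalent to $g_0$. So the $\varphi_j$ are uniformly bi-Lipschitz. A subsequence converges uniformly to a homeomorphism $\varphi$ with $f(1)=f_1\circ\varphi$.

Near any point there is a linear map $\ell:\mathbb R^d\to\mathbb R^m$ such that $\ell\circ f_1$ is a chart of class $H^n$. Locally,
$$
\varphi=(\ell\circ f_1)^{-1}\circ\ell\circ f(1).
$$
Thus $\varphi$ is $C^1$, and its differential is invertible because $f(1)$ is an immersion. Inverses and compositions of local $H^n$-diffeomorphisms are of class $H^n$ [13], so $\varphi\in\mathcal D^n$. By Lem. 5.1 the infimum is attained at $\varphi$. In particular $\operatorname{dist}_{\mathcal B}$ separates points. Symmetry and the triangle inequality hold because $\mathcal D^n$ acts by isometries.

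*Completeness.* We argue as in [6, Sect. 6]. A Cauchy sequence in $\mathcal B$ has a subsequence with summable consecutive distances. Lifting it term by term gives a Cauchy sequence in $\mathcal M$. This converges by Thm. 4.1, and hence so does the original sequence.

*Geodesics.* The path $f$ above is a geodesic of constant speed $\lambda=\operatorname{dist}_{\mathcal B}(\pi(f_0),\pi(f_1))$. Its projection is $\lambda$-Lipschitz and has endpoints at distance $\lambda$. The triangle inequality then forces
$$
\operatorname{dist}_{\mathcal B}\big(\pi(f(s)),\pi(f(t))\big)=\lambda|t-s|\qquad\text{for all }s,t\in I. \qquad ∎
$$
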